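\documentclass[reqno,11pt,a4paper]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Lifshits tails on aperiodic graphs]{Lifshits tails on aperiodic
  graphs:\\ A proof by counting degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of a theorem of M\"uller and Richard: for bond
  percolation with $0<p<1/(d_{\mathrm{max}}-1)$ on a graph of finite
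  local complexity whose infinite components have positive density,
  the integrated density of states of the graph Laplacian has a
  Lifshits tail with exponent $1/2$. The only probabilistic input, for
  the upper and the lower bound alike, is the formula for the
  probability of a single finite cluster, combined with a count of
  vertex degrees. No ergodic theorem, correlation inequality or
  volume-growth estimate is used. The bounds are explicit, and they
  hold separately at each vertex of any infinite connected graph of
  bounded degree.
\end{abstract}

\maketitle

%
\section{Introduction}
%

The Laplacian of a finite connected graph can have a small non-zero
eigenvalue only if the graph is large. In a random graph whose
clusters are rarely large, such eigenvalues are therefore scarce, and
the integrated density of states has a Lifshits tail at the bottom of
the spectrum. Bray and Rodgers \cite{BrRo88} argued that long linear
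clusters should produce the Lifshits exponent $1/2$. This was proved
for subcritical bond percolation on $\mathbb{Z}^{d}$ in \cite{KiMu06},
for subcritical Erd\H{o}s--R\'enyi graphs in \cite{KhKi06}, and for
subcritical percolation on graphs with a free cofinite group action in
\cite{AnVe09}. A survey is \cite{MuSt11}.

M\"uller and Richard \cite[Thm.~5.2]{MuRi07} obtained the same exponent
for base graphs without any symmetry, such as the Penrose tiling, when
$p<1/(d_{\mathrm{max}}-1)$. For the lower bound they count linear
clusters in large balls, which requires an ergodic theorem for
randomly coloured graphs and the description of the integrated density
of states as a macroscopic limit. For the upper bound they need
exponential decay of the cluster size. They first bound the cluster
radius by counting self-avoiding walks, then the mean cluster size by
Euclidean volume growth. Finally they adapt the tree-graph argument of
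Aizenman and Newman \cite{AiNe84}, in the form of
\cite[Thm.~6.75]{Gri99}, which controls all moments of the cluster size
through the van den Berg--Kesten inequality.

How much of this does the theorem require? We show that both chains of
arguments can be replaced by one observation. If all degrees are at
most $D$, then a cluster with $m$ edges is cut off by at most
$(D-2)m+D$ closed edges. Hence it occurs with probability
\begin{equation}
  \label{intro-weight}
  (1-p)^{D-s}\,h(p)^{m}, \qquad\text{where}\quad
  h(p):=p(1-p)^{D-2}
\end{equation}
and $s\ge0$ does not depend on $p$. The theorem, restated with
unchanged hypotheses as Theorem~\ref{main}, now takes three steps.

\emph{(i) \; Estimate the spectral measure at one vertex of one graph.}
The integrated density of states is by definition an average of such
measures, so uniform bounds need only be integrated.

\emph{(ii) \; For the upper bound, use \eqref{intro-weight} at two
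  bond probabilities.} A cluster with an eigenvalue in $]0,E]$ has at
least $E^{-1/2}$ edges. Since $h$ increases up to $1/(D-1)$, each such
cluster is exponentially less likely at $p$ than at a slightly larger
value $q$, and the probabilities at $q$ add up to at most one.

\emph{(iii) \; For the lower bound, use \eqref{intro-weight} for a
  single path.} Its length is about $\pi E^{-1/2}$.

The ingredients are not new; the contribution of this note is to show
that so few of them suffice. The scheme of a spectral-gap estimate for
the upper bound and linear clusters for the lower bound is that of
Kirsch and M\"uller \cite{KiMu06}. Step~(i) follows Antunovi\'c and
Veseli\'c \cite{AnVe09}, whose proof is the closest to the present one.
They work directly with the trace formula and point out that the
geometry of the base graph is irrelevant for the exponent. However,
they import the decay of the cluster size from \cite{AnVe08}, which
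again relies on \cite{AiNe84}. (For transitive graphs there is now a
shorter proof of this decay \cite{Van25}.) The degree count, and the
trick of bounding a sum of cluster weights by one, come from Kesten's
bound on the number of lattice animals \cite[Lemma~5.1]{Kes82}, see
also \cite[Sect.~4.2]{Gri99} and \cite{Ham04}. The resulting tail
estimate is folklore, and is often derived from a comparison with a
branching process. Our gap estimate is a standard path argument,
compare \cite[Lemma~A.1]{KhKi06}, and the eigenvector in step~(iii) is
the one used in \cite[Lemma~5.5]{MuRi07}. None of these results is
assumed below.

Section~\ref{sec:setup} collects the definitions and accounts for
step~(i). Section~\ref{sec:lif} states the theorem and contains the
spectral parts of steps~(ii) and~(iii). Formula \eqref{intro-weight}
and the tail estimate are proved in Section~\ref{sec:perc}, which does
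not depend on Section~\ref{sec:lif}.

%
\section{Percolation graphs and their integrated density of states}
\label{sec:setup}
%

All graphs $G=(\cV_{G},\cE_{G})$ are simple and countable, with vertex
degrees bounded by an integer $D\ge2$. We write $m(G):=|\cE_{G}|$, and
$\cV_{G,\infty}$ for the set of vertices in infinite components of $G$.
The \emph{graph Laplacian}
$(\Delta_{G}\varphi)(v):=\sum_{w:\{v,w\}\in\cE_{G}}[\varphi(v)-\varphi(w)]$
is a self-adjoint operator on $\ell^{2}(\cV_{G})$ with
$0\le\Delta_{G}\le2D$ and
\begin{equation}
  \label{form}
  \langle\varphi,\Delta_{G}\varphi\rangle
  =\sum_{\{v,w\}\in\cE_{G}}|\varphi(v)-\varphi(w)|^{2}.
\end{equation}
The canonical basis vectors are denoted by $\delta_{v}$, and the
indicator function of a set $S$ by $\chi_{S}$.

Let $p\in\,]0,1[$. Under the measure $\PP_{G}^{p}$, with expectation
$\EE_{G}^{p}$, the edges of $G$ are independently open with probability
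$p$ and closed otherwise. The graph $G^{(\omega)}$ consists of all
vertices of $G$ and the edges that are open in the configuration
$\omega$. The \emph{cluster} $C_{v}$ is the component of
$G^{(\omega)}$ containing $v$, regarded as a graph. For $E>0$ we put
\begin{equation}
  \label{local}
  n_{G,v}(E):=\EE_{G}^{p}\,\langle\delta_{v},
  \chi_{]0,E]}(\Delta_{G^{(\omega)}})\delta_{v}\rangle
  =\EE_{G}^{p}\,\langle\delta_{v},
  \chi_{]0,E]}(\Delta_{C_{v}})\delta_{v}\rangle .
\end{equation}
The two expressions agree because $\Delta_{G^{(\omega)}}$ is the direct
sum of the Laplacians of the clusters. The integrand takes values in
$[0,1]$.

We turn to the setting of \cite{MuRi07}. Let $B_{R}$ be the open ball
of radius $R$ about the origin of $\RR^{d}$, and let $G_{0}$ be a graph
with $\cV_{G_{0}}\subset\RR^{d}$ and edges of bounded Euclidean length.
Its vertex set is assumed to be \emph{uniformly discrete}: for some
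$r>0$, no translate of $B_{r}$ contains two vertices. It is also assumed
to have \emph{finite local complexity}: for each $R$, the subgraphs
induced on the balls $v+B_{R}$, $v\in\cV_{G_{0}}$, fall into finitely
many translation classes.

The \emph{hull} $X$ is the completion of $\{x+G_{0}:x\in\RR^{d}\}$ in
the metric for which two graphs are $\varepsilon$-close if, after
translations shorter than $\varepsilon$, they induce the same subgraph
on $B_{1/\varepsilon}$. Every bounded piece of a graph $G\in X$ is thus
a translate of a piece of $G_{0}$. In particular, $G$ inherits the
radius $r$ and the bounds on degrees and edge lengths.

\begin{definition}
  \label{def}
  Let $\mu$ be a translation-invariant Borel probability measure on
  $X$, and let $\psi\ge0$ be a continuous function on $\RR^{d}$ with
  support in $B_{r}$ and integral one. Let $\widehat{\mu}_{p}$ be the
  law of $(G,\omega)$ when $G$ is drawn from $\mu$ and then $\omega$
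  from $\PP_{G}^{p}$. The \emph{integrated density of states} with
  respect to $\widehat{\mu}_{p}$ is
  \begin{equation}
    \label{ids}
    N(E):=\int_{X}\!\dd\mu(G)\sum_{v\in\cV_{G}}\psi(v)\;
    \EE_{G}^{p}\,\langle\delta_{v},
    \chi_{]-\infty,E]}(\Delta_{G^{(\omega)}})\delta_{v}\rangle .
  \end{equation}
  The densities of all vertices and of those in infinite components
  are
  \begin{equation}
    \label{rho}
    \varrho:=\int_{X}\!\dd\mu(G)\sum_{v\in\cV_{G}}\psi(v),
    \qquad
    \varrho_{\infty}:=\int_{X}\!\dd\mu(G)\sum_{v\in\cV_{G,\infty}}\psi(v).
  \end{equation}
\end{definition}

Each of these sums has at most one non-zero term, so $\varrho<\infty$.
Step~(i) is the resulting identity
\begin{equation}
  \label{average}
  N(E)-N(0)=\int_{X}\!\dd\mu(G)\sum_{v\in\cV_{G}}\psi(v)\,n_{G,v}(E),
  \qquad E>0.
\end{equation}

\begin{remarks}
  \label{rem-def}
  (i)\; The integrands are measurable. Replace the indicator function
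  in \eqref{ids} by a polynomial. The matrix element then depends only
  on the edges within a fixed distance of $v$, so it is continuous in
  $\omega$, and the sum over $v$ is continuous in $G$. Bounded
  pointwise limits extend measurability from polynomials to all
  bounded Borel functions on $[0,2D]$. Similarly, the sum of $\psi(v)$
  over vertices in components with at least $k$ edges is continuous in
  $G$, and it decreases to the second integrand in \eqref{rho} as
  $k\to\infty$.

  (ii)\; These are the quantities of \cite{MuRi07}. There, the
  two-stage description of $\widehat{\mu}_{p}$ is one of the properties
  that characterise this measure, see Theorem~3.5(iii) and
  Definition~4.3 of that paper. The densities appear in its
  Corollary~2.5, both in the form \eqref{rho} and as almost surely
  constant limits, such as
  $\lim_{n}|\cV_{G,\infty}\cap B_{n}|/\vol(B_{n})$. To see directly
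  that the two forms agree, note that
  $A\mapsto\int\dd\mu(G)\,|\cV_{G,\infty}\cap A|$ is a locally finite,
  translation-invariant measure on $\RR^{d}$. It is therefore a
  multiple of Lebesgue measure. Integrating $\psi$ identifies the
  factor with \eqref{rho}, and bounded convergence identifies it with
  the limit.
\end{remarks}

%
\section{Lifshits tails from bounds at a single vertex}
\label{sec:lif}
%

We can now state the result of M\"uller and Richard.

\begin{theorem}[{\cite[Thm.~5.2]{MuRi07}}]
  \label{main}
  Suppose that $G_{0}$ has finite local complexity, a uniformly
  discrete vertex set, edges of bounded length and maximal degree
  $d_{\mathrm{max}}<\infty$. Let $\mu$ be an ergodic probability
  measure on its hull for which $\varrho_{\infty}>0$. Then, for every
  $p\in\,]0,\frac{1}{d_{\mathrm{max}}-1}[$, the integrated density of
  states \eqref{ids} satisfies
  \begin{equation}
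    \label{main-eq}
    \lim_{E\downarrow0}\frac{\ln\bigl|\ln[N(E)-N(0)]\bigr|}{\ln E}
    =-\frac12 .
  \end{equation}
\end{theorem}

We deduce it from two lemmas, in which $G$ is an arbitrary graph with
degrees at most $D$. The function $h(t)=t(1-t)^{D-2}$ appearing in them
is strictly increasing on $]0,\frac{1}{D-1}[$, since
$h'(t)=(1-t)^{D-3}\,[1-(D-1)t]$.

\begin{lemma}
  \label{upper}
  Let $0<p<q<\frac{1}{D-1}$. Then, for all $v\in\cV_{G}$ and $E>0$,
  \begin{equation}
    n_{G,v}(E)\le(1-q)^{-D}\,\bigl[h(p)/h(q)\bigr]^{E^{-1/2}} .
  \end{equation}
\end{lemma}

\begin{proof}
  Suppose that $m:=m(C_{v})$ is finite and that $\varphi$ is a
  normalised eigenvector of $\Delta_{C_{v}}$ with eigenvalue
  $\lambda>0$. The cluster has at most $m$ vertices $w\neq v$, each
  joined to $v$ by a self-avoiding path with at most $m$ edges. The
  Cauchy--Schwarz inequality along this path and \eqref{form} give
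  $|\varphi(w)-\varphi(v)|^{2}\le m\lambda$. As $\varphi$ is orthogonal
  to the constants, subtracting a constant cannot decrease its norm.
  Thus
  \begin{equation}
    1\le\sum_{w\neq v}|\varphi(w)-\varphi(v)|^{2}\le m^{2}\lambda .
  \end{equation}
  Hence the integrand in \eqref{local} vanishes if $m(C_{v})<E^{-1/2}$,
  and so
  \begin{equation}
    \label{gap}
    n_{G,v}(E)\le\PP_{G}^{p}\bigl(m(C_{v})\ge E^{-1/2}\bigr).
  \end{equation}
  Now apply Corollary~\ref{tail}.
\end{proof}

\begin{lemma}
  \label{lower}
  Let $0<p<1$. Then, for all $v\in\cV_{G,\infty}$ and $E>0$,
  \begin{equation}
    n_{G,v}(E)\ge(1-p)^{D}\,\bigl[h(p)/2\bigr]^{1+\pi E^{-1/2}} .
  \end{equation}
\end{lemma}

\begin{proof}
  Put $m:=\lceil\pi E^{-1/2}\rceil$ and $\alpha:=\pi/(m+1)$. The
  component of $v$ in $G$ is infinite and locally finite, so it
  contains a self-avoiding path $v=v_{0},v_{1},\ldots,v_{m}$. Let $H$
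  consist of these vertices and the $m$ edges of the path. The numbers
  $c_{j}:=\cos\bigl((j+\frac12)\alpha\bigr)$ satisfy
  \begin{equation}
    2c_{j}-c_{j-1}-c_{j+1}=(2-2\cos\alpha)\,c_{j},
    \qquad c_{-1}=c_{0},\qquad c_{m+1}=c_{m}.
  \end{equation}
  So $v_{j}\mapsto c_{j}$ is an eigenvector of $\Delta_{H}$, and its
  eigenvalue obeys $0<2-2\cos\alpha\le\alpha^{2}\le E$. Since
  $|c_{j}|\le c_{0}$ for $0\le j\le m$, and $c_{0}>0$, we get
  \begin{equation}
    \langle\delta_{v},\chi_{]0,E]}(\Delta_{H})\delta_{v}\rangle
    \ge\frac{c_{0}^{2}}{c_{0}^{2}+\dots+c_{m}^{2}}
    \ge\frac{1}{m+1}\ge2^{-m}.
  \end{equation}
  Keep only the event $C_{v}=H$ in \eqref{local}. By
  Lemma~\ref{weight} it has probability at least $(1-p)^{D}h(p)^{m}$.
  The claim follows because $m\le1+\pi E^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
  Take $D:=d_{\mathrm{max}}$, which is at least $2$ since
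  $\varrho_{\infty}>0$, and fix $q\in\,]p,\frac{1}{D-1}[$. Both lemmas
  apply to every $G\in X$. Inserting them into \eqref{average} and
  using \eqref{rho}, we obtain for all $E>0$
  \begin{equation}
    \label{two-sided}
    \varrho_{\infty}(1-p)^{D}\Bigl[\frac{h(p)}{2}\Bigr]^{1+\pi E^{-1/2}}
    \le N(E)-N(0)\le
    \frac{\varrho}{(1-q)^{D}}\Bigl[\frac{h(p)}{h(q)}\Bigr]^{E^{-1/2}} .
  \end{equation}
  Both square brackets lie in $]0,1[$. For small $E$, the quantity
  $-\ln[N(E)-N(0)]$ therefore lies between two fixed positive multiples
  of $E^{-1/2}$. Its logarithm is $-\frac12\ln E+\mathcal{O}(1)$, which
  gives \eqref{main-eq}.
\end{proof}

\begin{remarks}
  (i)\; Ergodicity of $\mu$ was not used, and the embedding into
  $\RR^{d}$ served only to define $N$. Lemmas~\ref{upper}
  and~\ref{lower} also cover graphs of exponential growth.

  (ii)\; It is noted in \cite[Rem.~5.3]{MuRi07} that \eqref{main-eq}
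  persists for every $p\in\,]0,1[$ at which the number of vertices of
  $C_{v}$ has an exponential tail, uniformly in $v$ and in
  $\mu$-almost all $G$. The present proof gives this as well. Indeed,
  \eqref{gap} and Lemma~\ref{lower} hold for all $p$, and
  $m(C_{v})\le D|\cV_{C_{v}}|/2$.

  (iii)\; For fixed $q$ and $p\downarrow0$, the decay rates on both
  sides of \eqref{two-sided} are of order $\ln(1/p)$. The rate in the
  upper bound of \cite{MuRi07} is $1/(2\chi^{2})$, where $\chi\ge1$
  bounds the mean cluster size, and so it stays bounded in this limit.
\end{remarks}

%
\section{Cluster probabilities}
\label{sec:perc}
%

It remains to prove the two facts about percolation used above. As
before, $G$ is any graph with degrees at most $D$, and $v\in\cV_{G}$.

\begin{lemma}
  \label{weight}
  Let $H$ be a finite connected subgraph of $G$ that contains $v$ and
  has $m$ edges. Then there is an integer $s\ge0$ such that
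  \begin{equation}
    \PP_{G}^{t}(C_{v}=H)=(1-t)^{D-s}\,h(t)^{m}
    \qquad\text{for all } t\in\,]0,1[.
  \end{equation}
\end{lemma}

\begin{proof}
  Let $b$ be the number of edges of $G$ that do not belong to $H$ but
  have an endpoint in $H$. We have $C_{v}=H$ exactly when these edges
  are closed and those of $H$ are open, which has probability
  $t^{m}(1-t)^{b}$. Now add up the $G$-degrees of the at most $m+1$
  vertices of $H$. Each edge of $H$ is counted twice, and each of the
  $b$ other edges at least once. Hence $s:=D(m+1)-2m-b$ is
  non-negative, and $b=(D-2)m+D-s$.
\end{proof}

\begin{cor}
  \label{tail}
  Let $0<p<q<\frac{1}{D-1}$. Then, for every real $k>0$,
  \begin{equation}
    \PP_{G}^{p}\bigl(m(C_{v})\ge k\bigr)
    \le(1-q)^{-D}\,\bigl[h(p)/h(q)\bigr]^{k},
  \end{equation}
  where the event includes the case of an infinite cluster.
\end{cor}

\begin{proof}
  The event occurs if and only if $v$ lies in a connected subgraph
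  made of exactly $\lceil k\rceil$ open edges. Such a subgraph stays
  within graph distance $\lceil k\rceil$ of $v$. We may therefore
  delete all other vertices and assume that $G$ is finite.

  Let $H$ be a connected subgraph that contains $v$ and has $m\ge k$
  edges. Since $1-p>1-q$, $s\ge0$ and $h(p)<h(q)$, Lemma~\ref{weight}
  yields
  \begin{equation}
    \frac{\PP_{G}^{p}(C_{v}=H)}{\PP_{G}^{q}(C_{v}=H)}
    =\Bigl[\frac{1-p}{1-q}\Bigr]^{D-s}\Bigl[\frac{h(p)}{h(q)}\Bigr]^{m}
    \le(1-q)^{-D}\Bigl[\frac{h(p)}{h(q)}\Bigr]^{k}.
  \end{equation}
  Multiply by $\PP_{G}^{q}(C_{v}=H)$, sum over all such $H$, and use
  $\sum_{H}\PP_{G}^{q}(C_{v}=H)\le1$.
\end{proof}

\end{document}
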